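\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

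\title{On the joint distribution of many local behaviors in abelian field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wood determined the distribution of the completions of a random abelian $G$-extension of a number field at a fixed set $S$ of places. We determine how fast $S$ may grow with the bound $X$ on the conductor. If $|G|$ is not prime, her law holds in total variation exactly when $|S|=o(\log X)$, provided the primes of $S$ have norm at most $\exp(X^{o(1)})$. For $|S|\sim\theta\log X$, and for every abelian $G$ and every counting function, we give an explicit lower bound for the total variation distance. It is the exact limit for almost all $S$, and under GRH for all $S$ as above. We also show that uniformity over individual local specifications is lost much earlier, at $|S|=\kappa\log\log X$ for an explicit constant $\kappa$. The upper bounds use the recent zero-free half-plane for Hecke $L$-functions, and we prove them in smaller ranges without it.
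\end{abstract}

\section{Introduction}

At how many primes can we examine a random abelian field before its completions stop looking like independent samples? Fix a non-trivial finite abelian group $G$. As in Wood's paper \cite{Wood}, a \emph{$G$-extension} $L/K$ comes with an identification of its Galois group with $G$, and each completion $L_v=L\otimes_K K_v$ is taken together with its $G$-action. A \emph{specification} on a finite set $S$ of places is a choice of one such local algebra for each $v\in S$. It is \emph{viable} if some $G$-extension realizes it.

We begin with $K=\Q$. Let $P_{X,S}$ be the distribution of $(L_v)_{v\in S}$ when $L$ is chosen uniformly among the $G$-extensions of conductor at most $X$. For fixed $S$, Wood's main theorem identifies $P_S=\lim_{X\to\infty}P_{X,S}$. The places are independent, and at each place the viable algebras have probabilities inversely proportional to their conductors. We let $S$ vary with $X$ and study the total variation distance
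\begin{equation}\label{E:delta}
\delta_X(S)=\|P_{X,S}-P_S\|=\frac12\sum_\Sigma|P_{X,S}(\Sigma)-P_S(\Sigma)|.
\end{equation}
Thus $\delta_X(S)\to0$ means that Wood's law correctly predicts every event determined by the completions at $S$.

\begin{theorem}\label{T:Q}
Suppose that $|G|$ is not prime, and let $S$ be the set of primes up to $y=y(X)$. Then $\delta_X(S)\to0$ if and only if $y=o(\log X\log\log X)$.
\end{theorem}

When $|G|^{|S|}>X^{1+\eps}$, there are too few fields for the law to hold. The theorem shows that it fails sooner. The reason is that a positive proportion of fields have a subfield of conductor below $X^\eps$, and such subfields are scarcer still. We can measure this effect exactly. For example, let $G=(\Z/2\Z)^2$ and $2^{|S|}=X^{u+o(1)}$. If $u<1/2$, then
\[
\delta_X(S)\ge 3u^2-o(1)\ \text{ for every $S$,}\qquad \delta_X(S)=3u^2+o(1)\ \text{ for almost every $S$,}
\]
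and if $u>1/2$, then $\delta_X(S)\to1$. For $G=\Z/4\Z$, the same holds with $u$ in place of $3u^2$.

One could ask instead that $P_{X,S}(\Sigma)\sim P_S(\Sigma)$ for all viable $\Sigma$ at once. This has its own, much lower, threshold. For biquadratic fields it is at $2^{|S|}=(\log X)^2$, and for cyclic quartic fields at $2^{|S|}=\log X$. The general result is Theorem~\ref{T:point}.

\subsection{Other base fields and counting functions}

Now fix any number field $K$. Wood's theorem applies to the conductor over $K$, and more generally to her \emph{fair} counting functions, whose definition we recall in Section~\ref{SS:count}. We define $\delta_X(S)$ by \eqref{E:delta} in this generality. Let $q_S$ be the product of the norms of the finite places of $S$. We call $S=S(X)$ \emph{admissible} if $\log q_S\le X^{o(1)}$.

\begin{theorem}\label{T:fair}
Suppose that $|G|$ is not prime. Order the $G$-extensions of $K$ by a fair counting function, and let $S$ be admissible. Then $\delta_X(S)\to0$ if and only if $|S|=o(\log X)$.
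\end{theorem}

Admissibility cannot be relaxed to $\log q_S\le X^\eps$ (Remark~\ref{R:adm}). Theorems~\ref{T:Q} and~\ref{T:fair} are consequences of Theorem~\ref{T:main}, which also covers groups of prime order and unfair counting functions such as the discriminant.

To reach the full range we use the following recent result. It was proved over $\Q$ and $\Q(\sqrt{-3})$ in \cite{OAI}, and over all number fields in the preprints of Cureton and Thorner \cite{CT} and Liu \cite{Liu}.

\begin{theorem}[\cite{CT}, \cite{Liu}]\label{T:zero}
There is a constant $\beta\in[1/2,1)$ such that no $L$-function of a finite order Hecke character of a number field vanishes in $\operatorname{Re}(s)>\beta$. One may take $\beta=31/32$.
\end{theorem}

Our lower bounds do not use Theorem~\ref{T:zero}. Section~\ref{S:classical} shows that both the exact limit for almost all $S$ and the threshold for individual specifications can be obtained without it, under stronger conditions on the size of the primes.

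\subsection{Previous work}

Wood's theorem builds on work of Taylor \cite{Taylor} and Wright \cite{Wright}. For fixed local conditions it has since been extended by Frei, Loughran, and Newton \cite{FLN} and by Alberts and O'Dorney \cite{AO}. Tavernier \cite{Tav} treats arbitrary counting functions and proves the abelian case of the equidistribution conjecture of Loughran and Santens \cite{LS}. She allows infinitely many conditions, but they do not vary with $X$. Alberts \cite{Alb} gives explicit power saving error terms. Frei and Widmer \cite{FW} make the dependence on a fixed number of split primes explicit for certain cyclic families, and Miller \cite{Mil} uses estimates that are uniform in a set of ramified primes. An error term polynomial in $q_S$ gives no information beyond $y\ll\log X$ in Theorem~\ref{T:Q}.

More is known for quadratic characters. Graham and Ringrose \cite{GR} prescribe their values up to $c\log X\log\log\log X$, and Pomerance and Shparlinski \cite{PS} count pseudosquares in this range. Montgomery \cite{Mon} reaches $c\log X\log\log X$ under GRH. We do not know of earlier work that finds the limit of $\delta_X(S)$ or either of the two thresholds caused by subfields.

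Several of our tools are borrowed. Measuring a local model in total variation goes back to Kubilius \cite{Kub}. The Fourier expansion over $S$-units, and its relation to $L$-functions of cyclotomic extensions of $K$, come from \cite{Taylor,Wright,Wood}. Our truncation of the non-minimal ramification is a version of the dominated convergence argument of Koymans and Rome used in \cite{Tav}. Conditioning before applying an $L^2$ bound is familiar from proofs of cutoff for random walks, such as \cite{LP}, and the argument for random $S$ is the collision count behind the leftover hash lemma.

\subsection{Outline of the paper}

Section~\ref{S:main} contains the main theorem and its proof. Section~\ref{S:point} treats individual specifications. Section~\ref{S:classical} gives the results that are independent of Theorem~\ref{T:zero}, and Section~\ref{S:further} describes what remains open.

\section{Statement and proof of the main theorem}\label{S:main}

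We first state the theorem and deduce its corollaries. We then describe extensions by tuples of ideals and state three analytic lemmas. After reducing to families in which the limit law is a product, we prove the theorem. The three lemmas are proved last, in Section~\ref{SS:proofs}.

\subsection{Counting functions and types}\label{SS:count}

Write $G$ additively and let $n=|G|$. A \emph{counting function} \cite[Section 2.1]{Wood} is an invariant $C(L)=\prod_vNv^{c(L_v)}$, with exponents in $\Z_{\ge0}$ and with $Nv=1$ at infinite places. For $v\nmid n\infty$ one requires $c(L_v)=c_G(g)$, where $g$ generates the inertia group. Here $c_G(g)$ depends only on $\langle g\rangle$ and vanishes only for $g=0$.

Let $m$ be the least positive value of $c_G$, let $\fM=c_G^{-1}(m)$, and let $M$ be the subgroup generated by $\fM$. The function $C$ is \emph{fair} if $\fM\cap G[r]$ generates $G[r]$ for every $r$. In that case $M=G$. We put $h=C^{1/m}$ and let $E(X)$ be the set of $G$-extensions with $h(L)\le X$. From now on $P_{X,S}$ refers to a uniform element of $E(X)$. The limit $P_S$ exists for every $C$, as we shall see again in Lemma~\ref{L:reduce}.

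Consider the injections $\iota:\mu_r\to G$, for all $r$, whose image is generated by an element of $\fM$. We call their orbits under $\Gal(\bar K/K)$ \emph{types}. Choose representatives $\iota_1,\dots,\iota_w$. Let $G_i$ be the image of $\iota_i$, let $r_i=|G_i|$, and let $K_i=K(\mu_{r_i})$.

Give the simplex $\Delta=\{t\in\R_{\ge0}^w:\sum t_i=1\}$ its uniform probability measure $|\cdot|$. For $t\in\Delta$ and proper subgroups $H$ of $M$, put
\[
t_H=\sum_{i:\,G_i\not\subset H}t_i,\qquad \Theta(t)=\min_{H\subsetneq M}\frac{t_H}{\log[M:H]}.
\]
Define
\[
\Psi(\theta)=|\{t:\Theta(t)\le\theta\}|,\qquad \Psi^-(\theta)=|\{t:\Theta(t)<\theta\}|.
\]
Each $t_H$ is either identically $1$ or a non-constant linear function on $\Delta$. Hence $\Psi(\theta)=\Psi^-(\theta)$ unless $\theta=1/\log|M|$. Also $\Psi(0)=0$ and $\Psi(1/\log|M|)=1$.

\subsection{Statement of the main theorem and corollaries}

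\begin{theorem}\label{T:main}
Let $K$, $G$, and $C$ be arbitrary. Let $X\to\infty$ along any sequence, and suppose that $|S|/\log X\to\theta\in[0,\infty)$.
\begin{enumerate}
\item[(a)] For every choice of $S$, we have $\liminf\delta_X(S)\ge\Psi^-(\theta)$.
\item[(b)] If $S$ is admissible, then $\limsup\delta_X(S)\le\Psi\bigl(\theta/(2-2\beta)\bigr)$.
\item[(c)] Let $\theta\ne1/\log|M|$ and $Y\ge(\log X)^{4/(1-\beta)}$. If $S$ is chosen uniformly among the sets of the given size consisting of primes of norm at most $Y$, then $\delta_X(S)\to\Psi(\theta)$ in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:iff}
Let $S$ be admissible. If $G_i\ne M$ for some $i$, then $\delta_X(S)\to0$ if and only if $|S|=o(\log X)$. If $G_i=M$ for all $i$, then for each $\eps>0$ we have $\delta_X(S)\to0$ when $|M|^{|S|}\le X^{2-2\beta-\eps}$, and $\delta_X(S)\to1$ when $|M|^{|S|}\ge X^{1+\eps}$.
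\end{corollary}

\begin{proof}
If $H=G_i\ne M$, then $t_H$ vanishes at a vertex of $\Delta$, so $\Psi^-(\theta)>0$ for all $\theta>0$. If all $G_i$ equal $M$, then $\Theta$ is the constant $1/\log|M|$. Since $\delta_X(S)$ is non-decreasing in $S$, we may pass to subsets and subsequences and apply (a) and (b).
\end{proof}

If $C$ is fair, then $\fM$ contains an element of prime order. So Corollary~\ref{C:iff} gives Theorem~\ref{T:fair}, and the prime number theorem then gives Theorem~\ref{T:Q}. Taking $\beta=1/2$ in (b) gives the following.

\begin{corollary}\label{C:GRH}
Assume GRH for finite order Hecke characters. If $S$ is admissible and $|S|/\log X\to\theta\ne1/\log|M|$, then $\delta_X(S)\to\Psi(\theta)$.
\end{corollary}

\subsection{Extensions and tuples of ideals}

Let $J$ be the id\`ele group of $K$. By class field theory, $G$-extensions are continuous surjections $\chi:J/K^\times\to G$, and specifications are collections $\Sigma=(\phi_v:K_v^\times\to G)_{v\in S}$ \cite[Section 2.3]{Wood}. We write $\chi_S=(\chi_v)_{v\in S}$ and $h(\Sigma)=\prod_{v\in S}Nv^{c(\phi_v)/m}$.

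Fix one $G$-extension $\chi^*$. Call a finite set $S$ of places \emph{large} if it contains the places that divide $n\infty$ or ramify in $\chi^*$, and the ring of $S$-integers has class number one. Let $S$ be large, and let $U_S$ be the group of $S$-units. Then
\[
J/K^\times=\Bigl(\prod_{v\in S}K_v^\times\times\prod_{v\notin S}o_v^\times\Bigr)\Big/U_S .
\]
A \emph{datum} outside $S$ is a collection $\gamma=(\gamma_v:o_v^\times\to G)_{v\notin S}$ with almost all $\gamma_v$ zero. Put $h(\gamma)=\prod_{v\notin S}Nv^{c(\gamma_v)/m}$, and define elements of $\Hom(U_S,G)$ by
\[
\xi(\gamma)=\sum_{v\notin S}\gamma_v|_{U_S},\qquad \xi(\Sigma)=-\sum_{v\in S}\phi_v|_{U_S}.
\]
We obtain a bijection
\begin{equation}\label{E:bij}
\{\chi:J/K^\times\to G\mid\chi_S=\Sigma\}\longleftrightarrow\{\gamma\mid\xi(\gamma)=\xi(\Sigma)\},\qquad h(\chi)=h(\Sigma)h(\gamma).
\end{equation}
We call $\gamma_v$, or a map on $K_v^\times$ extending it, \emph{minimal} if $c(\gamma_v)=m$.

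A \emph{tuple} is $\mathbf a=(\fa_1,\dots,\fa_w)$, where $\fa_i$ is an integral ideal of $K_i$ prime to $S$. Its norm is $\prod N\fa_i$. It is \emph{clean} if $\prod N_{K_i/K}\fa_i$ is squarefree. Using power residue symbols, define
\[
\xi_i(\fa):u\mapsto\iota_i\Bigl(\Bigl(\frac u{\fa}\Bigr)_{r_i}\Bigr),\qquad \xi(\mathbf a)=\sum_i\xi_i(\fa_i)\in\Hom(U_S,M).
\]
Let $W_{i,S}$ be the group of values of $\xi_i$, and let $W_S=\sum_iW_{i,S}$. For a character $\omega$ of $W_S$, put $\psi_{\omega,i}=\omega\circ\xi_i$. Let $I(\omega)$ be the set of $i$ with $\psi_{\omega,i}$ trivial, and let $H(\omega)=\sum_{i\in I(\omega)}G_i$. Note that $|I(\omega)|<w$ if $\omega\ne1$.

\begin{lemma}\label{L:tuples}
Let $T\subset S$ be large.
\begin{enumerate}
\item[(i)] Clean tuples correspond bijectively to the data all of whose non-zero components are minimal. The bijection preserves $\xi$ and takes the norm to $h$. If $v$ lies under a prime factor of $\fa_i$, then $\gamma_v$ has image $G_i$, and we say that it has type $i$.
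\item[(ii)] We have $W_S=\{f\in\Hom(U_S,M):f|_{U_T}\in W_T\}$ and $|W_S|=|W_T||M|^{|S\setminus T|}$.
\item[(iii)] For each $H\subset M$, at most $|W_T|[M:H]^{|S\setminus T|}$ characters $\omega$ have $H(\omega)=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\gamma_v$ is minimal and has order $r$. Then $r\mid Nv-1$, so $v$ splits completely in $K(\mu_r)$. For each prime $\fp$ of that field above $v$, there is a unique injection $\iota$ with $\gamma_v=\iota\circ(\cdot/\fp)_r$. Replacing $\fp$ by $\sigma\fp$ replaces $\iota$ by $\iota\sigma^{-1}$. The group $\Gal(K(\mu_r)/K)$ acts freely on injections, so exactly one $\fp$ gives one of the chosen representatives. Thus minimal $\gamma_v$ correspond to pairs $(i,\fp)$ with $\fp$ a prime of $K_i$ of degree one over $v$. This proves (i).

Write $r=r_i$. The Artin map onto $\Gal(K_i(U_S^{1/r})/K_i)$ is surjective. Therefore $W_{i,S}\to W_{i,T}$ is surjective, and by Kummer theory $W_{i,S}$ consists of all maps $U_S\to G_i$ that kill $U_S\cap K_i^{\times r}$. The valuations identify $U_S/U_T$ with $\Z^{S\setminus T}$. Since $K_i/K$ is unramified outside $T$, they send $U_S\cap K_i^{\times r}$ into $r\Z^{S\setminus T}$. Hence $W_{i,S}\supset\Hom(U_S/U_T,G_i)$. Summing over $i$ gives (ii). A character with $H(\omega)=H$ is trivial on $\Hom(U_S/U_T,H)$, which gives (iii).
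\end{proof}

Each $\psi_{\omega,i}$ has order dividing $n$ and is unramified outside $S$. It is therefore a narrow ray class character modulo $\fm=\fm_0\fq$. Here $\fm_0$ is an ideal, independent of $S$ and $\omega$, whose prime factors are the primes above $T$, and $\fq$ is the product of the primes above $S\setminus T$.

\subsection{Three analytic lemmas}\label{SS:lemmas}

\noindent{\bf Notation.} The set $T$ is large and fixed, $X$ is sufficiently large, and $\cL=\log\log X$. Implied constants may depend on $K,G,C,T$ and other fixed parameters, but not on $S$ or $X$. The letter $c$ in an exponent denotes a positive constant that may change from line to line. Put $\ell_j(x)=x(\log x)^{j-1}/(j-1)!$ and $\ell=\ell_w$. An ideal is \emph{$z$-smooth} if all its prime factors have norm at most $z$, and \emph{$z$-rough} if none do.

\medskip
In the three lemmas, $S\supset T$, $|S|\ll\log X$, and $1\le x\le X$. Ideals $\fa,\fc$ of $K_i$ are prime to $S$, and $d=[K_i:\Q]$. We write $\psi$ for any non-trivial $\psi_{\omega,i}$, and $f$ for the norm of the conductor of the character in question.

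\begin{lemma}\label{L:classical}
There is $a_i=a_i(S)$ with $\cL^{-O(1)}\le a_i\ll1$ such that
\[
\sum_{N\fa\le x}1=a_ix+O(\cL^{O(1)}x^{1-1/\cL}).\qquad\text{Moreover,}\qquad \sum_{N\fa\le x}\psi(\fa)\ll f\,2^{d|S|}x^{1-1/d}.
\]
\end{lemma}

\begin{lemma}\label{L:rough}
Fix $0<\eps<(1-\beta)/6$. Every non-trivial primitive finite order Hecke character $\psi^*$ of a fixed number field satisfies
\begin{equation}\label{E:primes}
\sum_{N\fp\le y}\psi^*(\fp)N\fp^{-it}\ll y^{\beta+2\eps}\log(f(|t|+2))\qquad(y\ge2,\ t\in\R).
\end{equation}
If $z=(\log(q_SX))^{1/\eps}$, then the sum of $\psi(\fc)$ over the $z$-rough $\fc$ of norm at most $x$ is $O(x^{\beta+4\eps})$.
\end{lemma}

For a non-empty $I\subset\{1,\dots,w\}$, let $\Gamma_I$ be the set of data outside $S$ whose minimal components all have types in $I$. Let $\Gamma_I^{\min}\subset\Gamma_I$ consist of those with no other non-zero components. The second part of the next lemma assumes that, for some $\Lambda$ with $\cL\le\Lambda\le(\log X)^{o(1)}$,
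\begin{equation}\label{E:hyp}
\sum_{N\fa\le x}\psi(\fa)\ll\Lambda^{O(1)}x^{1-c/\Lambda}\quad\text{for all $\psi$ and all $1\le x\le X$.}
\end{equation}
For fixed $S$ this holds with $\Lambda=\cL$, by Lemma~\ref{L:classical}.

\begin{lemma}\label{L:count}
Let $\Gamma$ be $\Gamma_I$ or $\Gamma_I^{\min}$, and let $\rho(\Gamma)=\lim_{s\to1^+}(s-1)^{|I|}\sum_{\gamma\in\Gamma}h(\gamma)^{-s}$.
\begin{enumerate}
\item[(i)] We have $\log\bigl(\rho(\Gamma)/\prod_{i\in I}a_i\bigr)\ll\sum_{v\notin S}Nv^{-1-1/m}$. Uniformly for $x\ge\sqrt X$, the number of $\gamma\in\Gamma$ with $h(\gamma)\le x$ is asymptotic to $\rho(\Gamma)\ell_{|I|}(x)$, and the number of all tuples of norm at most $x$ is asymptotic to $a_1\cdots a_w\ell(x)$.
\item[(ii)] Assume \eqref{E:hyp} and that $\xi(\Gamma)\subset W_S$. With $j=|I\cap I(\omega)|$, we have
\[
\sum_{\gamma\in\Gamma,\ h(\gamma)\le x}\omega(\xi(\gamma))\ll
\begin{cases}\Lambda^{O(1)}x(\log2x)^{j-1}&\text{if }j\ge1,\\ \Lambda^{O(1)}x^{1-c/\Lambda}&\text{if }j=0.\end{cases}
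\]
\end{enumerate}
\end{lemma}

Only Lemma~\ref{L:rough} uses Theorem~\ref{T:zero}. We write $\rho_S=\rho(\Gamma^{\min}_{\{1,\dots,w\}})$ for the constant counting clean tuples. For fixed $S$, Lemma~\ref{L:count} shows that the values of $\xi$ on clean tuples are equidistributed in $W_S$, and that the clean tuples with some $\fa_i=(1)$ have density zero.

\subsection{Elementary families}

Let $\chi^0$ be a $G$-extension that is unramified or minimal at every $v\notin T$. The \emph{elementary family} $\cE=\cE(T,\chi^0)$ is the set of $G$-extensions $\chi$ with the same property and with $\chi_T=\chi^0_T$. Any homomorphism satisfying these local conditions is congruent to $\chi^0$ modulo $M$. It is therefore surjective if all $w$ types occur in it outside $T$. By \eqref{E:bij} and the equidistribution just noted, the set $\cE(X)=\cE\cap E(X)$ satisfies
\[
|\cE(X)|\sim c_\cE\,\ell(X),\qquad c_\cE=\frac{\rho_T}{h(\chi^0_T)|W_T|}.
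\]
Let $P^\cE_{X,S}$ be the distribution of $\chi_S$ for $\chi$ uniform in $\cE(X)$.

For $v\in T$, let $Q_v$ be the point mass at $\chi^0_v$. For $v\notin T$, consider the $\phi_v\equiv\chi^0_v\pmod M$ that are unramified or minimal, and let $Q_v$ be the probability measure on them proportional to $1/h(\phi_v)$. The normalizing factor is $|M|(1+w_v/Nv)$, where $w_v$ is the number of minimal $\gamma_v$. Under $Q_v$, the value of $\phi_v$ at a uniformizer is uniform on a coset of $M$. Put $Q_S=Q_S^\cE=\prod_{v\in S}Q_v$.

If $S\supset T$ and $\Sigma$ is in the support of $Q_S$, then
\begin{equation}\label{E:mass}
\xi(\Sigma)\in W_S\qquad\text{and}\qquad\frac{\rho_S}{h(\Sigma)|W_S|}=c_\cE\,Q_S(\Sigma).
\end{equation}
Indeed, $\xi(\Sigma)\equiv\xi(\chi^0_S)\equiv0\pmod M$. Its restriction to $U_T$ is $\xi(\chi^0_T)-\sum_{v\in S\setminus T}\phi_v|_{U_T}$, and each term here lies in $W_T$. So the first claim follows from Lemma~\ref{L:tuples}(ii). The second follows from the same lemma and the identity $\rho_T=\rho_S\prod_{v\in S\setminus T}(1+w_v/Nv)$. In particular, $P^\cE_{X,S}\to Q_S$ for each fixed $S$.

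\begin{lemma}\label{L:reduce}
The limits $P_S$ exist, and $|E(X)|\sim c_0\ell(X)$ for some $c_0>0$. Given $\eps>0$, there are a large $T$ and a probability vector $(p_\cE)$, indexed by the elementary families for $T$, such that, uniformly in $S$,
\[
\Bigl\|P_{X,S}-\sum_\cE p_\cE P^\cE_{X,S}\Bigr\|\le\eps+o(1),\qquad\Bigl\|P_S-\sum_\cE p_\cE Q_S^\cE\Bigr\|\le\eps.
\]
\end{lemma}

\begin{proof}
Fix a large $T_0$. The family $\cE(T_0,\chi^*)$ shows that $|E(X)|\gg\ell(X)$. By Lemma~\ref{L:count}(i), there are $O(x(\log2x)^{w-1})$ data outside $T_0$ with $h\le x$. So for $T\supset T_0$, the number of $\chi\in E(X)$ that are ramified and not minimal at some $v\notin T$ is $O(\ell(X)\sum_{v\notin T}Nv^{-1-1/m})$, with a constant independent of $T$. Choose $T$ so that these form a proportion at most $\eps$ of $E(X)$. The other extensions form finitely many disjoint elementary families, and we take $p_\cE$ proportional to $c_\cE$. This gives the first inequality. Since $\eps$ is arbitrary, the limits exist. The second inequality follows by fixing $S$ and letting $X\to\infty$.
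\end{proof}

\subsection{Equidistribution in boxes}

Fix an elementary family $\cE$, and let $S_1$ consist of $T$ and the primes of norm at most $\cL$. In this subsection $S\supset S_1$ and $|S|\ll\log X$. For $H\subsetneq M$, let $h_H(\chi)$ be the product of the norms of the primes outside $T$ at which $\chi\bmod H$ ramifies.

Let $\lambda=1+1/\log X$. A \emph{box} is a set of tuples $\cA_1\times\dots\times\cA_w$, where $\cA_i$ consists of the ideals of $K_i$ prime to $S$ with norm in $(x_i/\lambda,x_i]$, and $x_i>1$ is an integer power of $\lambda$. Its \emph{size} is $x_1\cdots x_w$, and its \emph{direction} is the point $(\log x_i/\log(x_1\cdots x_w))_i$ of $\Delta$.

Let $\Omega$ be a fixed finite union of closed polytopes in the relative interior of $\Delta$. An \emph{$\Omega$-box} is a box with direction in $\Omega$ and size between $Xe^{-2\sqrt{\log X}}$ and $X$. In an $\Omega$-box every $x_i$ is at least a fixed power of $X$, so Lemma~\ref{L:classical} gives
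\begin{equation}\label{E:side}
|\cA_i|\sim a_i(x_i-x_i/\lambda)\gg x_i(\log X)^{-2}.
\end{equation}

\begin{proposition}\label{P:box}
Suppose that each $\Omega$-box has subsets $\cA_i'\subset\cA_i$ with $|\cA_i'|\sim|\cA_i|$, on which every non-trivial $\psi_{\omega,i}$ has mean at most $\eta_i\le1$ in absolute value. Suppose also that
\begin{equation}\label{E:crit}
\max_i\eta_i^2+\sum_{H\subsetneq M}[M:H]^{|S|}\prod_{i:\,G_i\not\subset H}\eta_i^2=o(1),
\end{equation}
all uniformly in the box. Then $\|P^\cE_{X,S}-Q_S\|\le1-|\Omega|+o(1)$. Moreover, for a proportion at least $|\Omega|-o(1)$ of the $\chi\in\cE(X)$, there is $t\in\Omega$ with $h_H(\chi)=X^{t_H+o(1)}$ for all $H\subsetneq M$.
\end{proposition}

\begin{proof}
The mean of $\omega\circ\xi$ on $\prod\cA_i'$ is the product of the means of the $\psi_{\omega,i}$. If $\omega\neq1$, some $\psi_{\omega,i}$ is non-trivial, and all those with $G_i\not\subset H(\omega)$ are. By Lemma~\ref{L:tuples}(iii), the sum over $\omega\ne1$ of the squared absolute values of these means is at most a constant times the left side of \eqref{E:crit}. Parseval's identity and the Cauchy--Schwarz inequality now show that the distribution of $\xi$ on each $\Omega$-box is within $o(1)$ of uniform on $W_S$.

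Let $Xe^{-\sqrt{\log X}}\le x\le X$, and take the $\Omega$-boxes of size between $x/\log X$ and $x$. In logarithmic coordinates, we see that the corresponding real boxes $\prod(x_i/\lambda,x_i]$ have total volume
\[
(|\Omega|+o(1))\int_0^{\log x}\frac{e^ss^{w-1}}{(w-1)!}\,ds=(|\Omega|+o(1))\ell(x).
\]
Since $S\supset S_1$, Lemma~\ref{L:count}(i) shows that $\rho_S\sim a_1\cdots a_w$, and that only $o(\rho_S\ell(x))$ tuples of norm at most $x$ fail to be clean. Let $\nu_x(g)$ be the number of clean tuples in these boxes with $\xi(\mathbf a)=g$. Using \eqref{E:side}, we get
\begin{equation}\label{E:nu}
\sum_{g\in W_S}\Bigl|\nu_x(g)-\frac{|\Omega|\rho_S\ell(x)}{|W_S|}\Bigr|=o(\rho_S\ell(x)).
\end{equation}

Partition the support of $Q_S$ into classes $\tau$ according to the restrictions of the $\phi_v$ to $o_v^\times$ for $v\in S\setminus T$. Each class has $|M|^{|S\setminus T|}=|W_S|/|W_T|$ elements. On a class, $h$ and $Q_S$ are constant. Also $\xi$ is injective on a class, because the valuations map $U_S$ onto $\Z^{S\setminus T}$. The mean of $\log h(\Sigma)$ under $Q_S$ is $\ll1+\sum_{v\in S\setminus T}(\log Nv)/Nv\ll\cL$. So the classes with $h(\tau)\le e^{\sqrt{\log X}}$ have total mass $1-o(1)$.

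For each such class put $x=X/h(\tau)$. If $\Sigma\in\tau$, the tuples counted by $\nu_x(\xi(\Sigma))$ give distinct elements of $\cE(X)$ with $\chi_S=\Sigma$, by \eqref{E:bij} and because all types occur. Let $\cF$ be the set of all extensions obtained in this way. By \eqref{E:mass}, we have $\rho_S\ell(x)/|W_S|\sim|\cE(X)|Q_S(\Sigma)$. Thus \eqref{E:nu} gives
\[
\sum_{\Sigma\in\tau}\Bigl|\frac{\#\{\chi\in\cF:\chi_S=\Sigma\}}{|\cE(X)|}-|\Omega|Q_S(\Sigma)\Bigr|=o(Q_S(\tau)).
\]
Now sum over $\tau$. Since $\|P^\cE_{X,S}-Q_S\|$ is the sum of the positive parts of $Q_S-P^\cE_{X,S}$, the first claim follows. We also get $|\cF|=(|\Omega|+o(1))|\cE(X)|$. If $\chi\in\cF$ comes from a box of direction $t$, then $h_H(\chi)=X^{t_H+o(1)}$ by Lemma~\ref{L:tuples}(i).
\end{proof}

\begin{corollary}\label{C:simplex}
For $\chi$ uniform in $\cE(X)$, the vector $(\log h_H(\chi)/\log X)_H$ converges in distribution to $(t_H)_H$, with $t$ uniform on $\Delta$. In particular,
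\[
\Theta_X(\chi)=\min_{H\subsetneq M}\frac{\log h_H(\chi)}{\log[M:H]\,\log X}
\]
converges in distribution to $\Theta(t)$.
\end{corollary}

\begin{proof}
Take $S=S_1$ and $\cA_i'=\cA_i$. Then $q_S\le(\log X)^{O(1)}$, so Lemma~\ref{L:classical} allows $\eta_i=X^{-c}$, and \eqref{E:crit} holds for every $\Omega$. Every open subset of $\Delta$ can be exhausted in measure by sets $\Omega$. The claim follows from the portmanteau theorem.
\end{proof}

\subsection{Proof of Main Theorem~\ref{T:main}}

We use the following consequence of \eqref{E:bij} and the divisor bound. Given a set of primes outside $T$ whose norms have product at most $X^{O(1)}$, at most $X^{o(1)}$ maps from $J/K^\times$ to a quotient of $G$ have it as their set of ramified primes outside $T$.

\medskip\noindent{\it Proof of (a).} We may assume $\theta>0$. Take $T$ from Lemma~\ref{L:reduce} and fix $0<\theta'<\theta$. For $H\subsetneq M$, consider the maps $\bar\chi:J/K^\times\to G/H$ whose ramified primes outside $T$ have product of norms at most $[M:H]^{\theta'\log X}$. There are at most $[M:H]^{\theta'\log X}X^{o(1)}$ of them. Let $B$ be the set of $\Sigma$ such that $\Sigma\bmod H=\bar\chi_S$ for some $H$ and some such $\bar\chi$. For every elementary family,
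\[
Q_S(B)\le\sum_{H\subsetneq M}[M:H]^{\theta'\log X-|S\setminus T|}X^{o(1)}=o(1).
\]
On the other hand, $\chi_S\in B$ whenever $\Theta_X(\chi)\le\theta'$. So $P^\cE_{X,S}(B)\ge\Psi^-(\theta')-o(1)$, by Corollary~\ref{C:simplex}. The set $B$ is the same for all the families, so Lemma~\ref{L:reduce} gives $\delta_X(S)\ge\Psi^-(\theta')-2\eps-o(1)$. Let $\eps\to0$ and $\theta'\to\theta$. \qed

\medskip\noindent{\it Proof of (b).} By Lemma~\ref{L:reduce}, it suffices to bound $\|P^\cE_{X,S}-Q_S\|$ for one elementary family. This distance is non-decreasing in $S$, so we may assume $S\supset S_1$. Take any $\Omega$ on which $\Theta>\theta/(2-2\beta)$. Choose $\eps$ as in Lemma~\ref{L:rough}, and so small that $2(1-\beta-6\eps)\Theta\ge\theta+\eps$ on $\Omega$. Since $S$ is admissible, the number $z$ in that lemma is $X^{o(1)}$.

In an $\Omega$-box, let $\cA_i'$ consist of the ideals whose $z$-smooth part has norm at most $x_i^\eps$. We check that $|\cA_i'|\sim|\cA_i|$. Only $O(zx_i^{1/2})$ ideals in $\cA_i$ are divisible by a power $\fp^j$ with $N\fp\le z$ and $N\fp^j>x_i^{1/2}$, and we discard them. If $N\fp^j\le x_i^{1/2}$, Lemma~\ref{L:classical} shows that $O(|\cA_i|/N\fp^j)$ ideals in $\cA_i$ are divisible by $\fp^j$. So on the remaining ideals, the logarithm of the norm of the smooth part has mean $O(\log z)=o(\log x_i)$. Markov's inequality gives the claim.

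Summing first over the rough part, Lemma~\ref{L:rough} gives $\sum_{\fa\in\cA_i'}\psi(\fa)\ll x_i^{\beta+5\eps}$. By \eqref{E:side}, we may take $\eta_i=x_i^{\beta+6\eps-1}$. For a box of direction $t$, the term of \eqref{E:crit} belonging to $H$ is then
\[
X^{\theta\log[M:H]-2(1-\beta-6\eps)t_H+o(1)}\le X^{-\eps\log2+o(1)}.
\]
Proposition~\ref{P:box} bounds the distance by $1-|\Omega|+o(1)$. Finally, let $\Omega$ exhaust the open set where $\Theta>\theta/(2-2\beta)$. \qed

\medskip\noindent{\it Proof of (c).} By (a), it is enough to show that the expectation of $\delta_X(S)$ is at most $\Psi(\theta)+o(1)$. The function $\Psi$ is right-continuous. So by Lemma~\ref{L:reduce}, it is enough to bound the expectation of $\|P^\cE_{X,S}-Q_S\|$ by $\Psi(\theta')+o(1)$, for each $\cE$ and each $\theta'>\theta$ with $\Psi(\theta')<1$. Let $\cF=\{\chi\in\cE(X):\Theta_X(\chi)>\theta'\}$. By Corollary~\ref{C:simplex}, it has proportion at least $1-\Psi(\theta')-o(1)$ in $\cE(X)$. In particular, $|\cF|\gg X$.

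Let $k=|S|$, and let $\cP$ be the set of primes outside $T$ of norm at most $Y$. Since $k^2=o(|\cP|)$, we may take $S$ to consist of $k$ independent uniform elements $v_1,\dots,v_k$ of $\cP$. Fix uniformizers $\pi_v$. For a Hecke character $\psi$ of $K$, let $b(\psi)$ be the mean of $\psi_v(\pi_v)$ over $v\in\cP$. Let $\cX$ be the set of $\psi$ with $\psi^n=1$, with conductor of norm at most $X^3$, and with $|b(\psi)|>(\log X)^{-2}$. For non-trivial $\psi$ of such conductor, \eqref{E:primes} gives $b(\psi)\ll Y^{\beta-1+3\eps}\log X$. Thus $\cX=\{1\}$ for large $X$. We will use only that
\begin{equation}\label{E:exc}
|\cX|\le X^{o(1)}.
\end{equation}

Put $F(\chi)=((\chi-\chi^0)_{v_j}(\pi_{v_j}))_j\in M^k$, and let $\chi,\chi'$ be independent and uniform in $\cF$. Averaging over the $v_j$ and using orthogonality, we find
\begin{equation}\label{E:coll}
\mathbb E\bigl[|M|^k\Pr(F(\chi)=F(\chi'))\bigr]=\mathbb E_{\chi,\chi'}\Bigl(\sum_{\varphi\in\widehat M}b(\varphi\circ(\chi-\chi'))\Bigr)^k.
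\end{equation}
The inner sum is non-negative. Given $\chi$ and $\chi'$, let $H$ be the intersection of the kernels of those $\varphi$ with $\varphi\circ(\chi-\chi')\in\cX$. The inner sum is at most $[M:H]+O((\log X)^{-2})$, so its $k$th power is at most $(1+o(1))[M:H]^k$.

The pairs with $H=M$ contribute at most $1+o(1)$. Now fix $\chi$ and $H\ne M$. By \eqref{E:exc}, there are $X^{o(1)}$ possibilities for $\chi'\bmod H$. The primes outside $T$ that ramify in $\chi'$ but not in $\chi'\bmod H$ have product of norms at most $X/h_H(\chi')\le X[M:H]^{-\theta'\log X}$. So there are at most $X^{1+o(1)}[M:H]^{-\theta'\log X}$ possibilities for $\chi'$. Since $\theta'>\theta$, these pairs contribute $o(1)$.

Thus \eqref{E:coll} is at most $1+o(1)$. By Cauchy--Schwarz, the expected distance between the distribution of $F$ on $\cF$ and the uniform distribution on $M^k$ is $o(1)$. Under $Q_S$, the vector $F$ is exactly uniform, and it determines an unramified specification. For both distributions, the expected probability of ramification at some $v_j$ is $O(k(\log X+\log Y)/|\cP|)=o(1)$. Hence the distribution of $\chi_S$ on $\cF$ is at expected distance $o(1)$ from $Q_S$, and (c) follows. \qed

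\begin{remark}\label{R:adm}
Suppose that $H=G_i\ne M$, and fix $\eps>0$. The maps $J/K^\times\to G/H$ that are unramified outside $T$ and the primes of norm at most $X^\eps$ cut out an abelian extension whose degree and conductor norm are $\exp(O(X^\eps))$. By \eqref{E:primes}, more than $\log X$ primes with $\log Nv\le X^{2\eps}$ split completely in it. Let $S$ consist of such primes, with $|S|\to\infty$ as slowly as we like. The event $\Sigma\equiv0\pmod H$ has $P_S$-measure $o(1)$, by Lemma~\ref{L:reduce}. It contains $\chi_S$ whenever $h_H(\chi)\le X^\eps$, which happens with probability $\gg1$ by Corollary~\ref{C:simplex}. So $\delta_X(S)\not\to0$, and the admissibility hypothesis in Theorem~\ref{T:fair} is sharp.
\end{remark}

\subsection{Proofs of the analytic lemmas}\label{SS:proofs}

\begin{proof}[Proof of Lemma~\ref{L:classical}]
The number of all ideals of $K_i$ of norm at most $u$ is $au+O(u^{1-1/d})$ for $u\ge1$, with $a>0$ \cite[VI, \S3]{Lang}. Hence it is $au+O(u^{1-1/\cL})$ for all $u>0$. We remove the primes above $S$ by M\"obius inversion. This gives $a_i=a\prod(1-1/N\fp)$ and the error term $O(x^{1-1/\cL}\prod(1+N\fp^{-1+1/\cL}))$, with products over those primes. There are $O(\log X)$ of them. Treating separately those of norm below and above $(\log X)^2$, we get $\sum N\fp^{-1+1/\cL}\ll\log\cL$. This proves the first estimate.

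For the primitive character $\psi^*$ inducing $\psi$, Landau \cite{Landau} proved
\[
\sum_{N\fa\le x}\psi^*(\fa)\ll f^{1/(d+1)}(\log2f)^dx^{(d-1)/(d+1)}\ll fx^{1-1/d},
\]
where the sum is over all ideals. M\"obius inversion over the at most $d|S|$ primes above $S$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:rough}]
Write $s=\sigma+it$. The function $L(s,\psi^*)$ is entire and is $\ll(f(|t|+2))^{O(1)}$ for $\sigma\ge0$. By Theorem~\ref{T:zero}, we may apply the Borel--Carath\'eodory inequality to its logarithm on the circles with center $2+it$ and radii $2-\beta-\eps/2$ and $2-\beta-\eps$. This gives $\log L(s,\psi^*)\ll\log(f(|t|+2))$ for $\sigma\ge\beta+\eps$. Apply Perron's formula to $\log L(\,\cdot+it,\psi^*)$, truncated at height $y^2$, and move the contour to real part $\beta+\eps$. Higher prime powers contribute $O(y^{1/2})$, and we obtain \eqref{E:primes}.

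Now let $\psi^*$ induce $\psi$. We have $\log f\ll\log q_S$, and there are $O(\log q_S)$ primes above $S$. By partial summation, $\sum_{N\fp>z}\psi(\fp)N\fp^{-s}$ is holomorphic in $\sigma>\beta+2\eps$. For $\beta+3\eps\le\sigma\le2$ and $|t|\le X^2$, it is $O(z^{-\eps}\log(q_SX))=O(1)$. The Euler product $\prod_{N\fp>z}(1-\psi(\fp)N\fp^{-s})^{-1}$ is therefore holomorphic and bounded in that region. Perron's formula, truncated at height $x^2$ and moved to real part $\beta+3\eps$, gives the bound for rough ideals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:count}]
For (i), take $\omega$ to be the constant function $1$ and $\Lambda=\cL$. In both parts we can write
\[
\sum_{\gamma\in\Gamma}\frac{\omega(\xi(\gamma))}{h(\gamma)^s}=R(s)\prod_{i\in I}L_S(s,\psi_{\omega,i}),\qquad R(s)=\prod_{v\notin S}R_v(s),
\]
where $L_S$ omits the Euler factors above $S$. Each $R_v$ is a polynomial in $Nv^{-s/m}$ with constant term $1$ and with bounded degree and coefficients. By Lemma~\ref{L:tuples}(i), its term in $Nv^{-s}$ vanishes, so its non-constant terms have degree at least $m+1$. Thus the series for $R$ converges absolutely at some fixed $\sigma_0<1$, uniformly in $S$ and $\omega$. When $\omega=1$, the numbers $R_v(1)$ are bounded below by a positive constant. The estimate for $\rho(\Gamma)=R(1)\prod_{i\in I}a_i$ follows.

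Call a series $\sum_{u\ge1}b_uu^{-s}$, with $u^m\in\Z$, \emph{small} if for $1\le x\le X$,
\[
\sum_{u\le x}|b_u|\ll x(\log2x)^{O(1)}\qquad\text{and}\qquad\sum_{u\le x}b_u\ll\Lambda^{O(1)}x^{1-c/\Lambda}.
\]
A product of two small series is small. Indeed, the hyperbola method bounds its partial sums by $\Lambda^{O(1)}x^{1-c/(2\Lambda)}(\log2x)^{O(1)}\ll\Lambda^{O(1)}x^{1-c/(3\Lambda)}$. Also, for $j\ge1$, a small series times $\zeta(s)^j$ has partial sums
\[
\ll\Lambda^{O(1)}\sum_{k\le x}\tau_j(k)(x/k)^{1-c/\Lambda}\ll\Lambda^{O(1)}x(\log2x)^{j-1},
\]
where $\tau_j$ is the $j$-fold divisor function. The final bound holds for $j=0$ too.

The series $R(s)$ and $(R(s)-R(1))\zeta(s)$ are small, since their partial sums are $O(x^{\sigma_0})$. By Lemma~\ref{L:classical}, $L_S(s,\psi_{\omega,i})-a_i\zeta(s)$ is small for $i\in I(\omega)$. By \eqref{E:hyp}, $L_S(s,\psi_{\omega,i})$ is small for the other $i$. Multiplying out gives (ii).

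For $\omega=1$, multiplying out gives $\rho(\Gamma)\zeta(s)^{|I|}$ plus small series times lower powers of $\zeta(s)$. So the count is $\rho(\Gamma)\ell_{|I|}(x)+O(\cL^{O(1)}x(\log2x)^{|I|-2})$, which suffices because $\rho(\Gamma)\ge\cL^{-O(1)}$. The count of all tuples is the same computation with $R=1$.
\end{proof}

\section{Probabilities of individual specifications}\label{S:point}

In this section $C$ is fair, so $M=G$. Let $w(H)$ be the number of $i$ with $G_i\subset H$. When $|G|$ is not prime, put
\[
\kappa=\min_{\substack{H\subsetneq G\\ w(H)>0}}\frac{w-w(H)}{\log[G:H]},\qquad D_X(S)=\max_{\Sigma\text{ viable}}\Bigl|\frac{P_{X,S}(\Sigma)}{P_S(\Sigma)}-1\Bigr|.
\]
Fairness implies that $0<\kappa<\infty$.

\begin{theorem}\label{T:point}
Let $C$ be fair, let $|G|$ not be prime, and fix $\eps>0$.
\begin{enumerate}
\item[(a)] If $|S|\le(\kappa-\eps)\log\log X$ and $q_S\le X^{o(1)}$, then $D_X(S)\to0$.
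\item[(b)] If $|S|\ge(\kappa+\eps)\log\log X$, then $D_X(S)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a large $T$. For (a) we may assume $S\supset T$, since $D_X(S)$ is non-decreasing in $S$. Lemma~\ref{L:rough} applies with $z=(\log X)^{O(1)}$. Splitting ideals into smooth and rough parts gives
\begin{equation}\label{E:smooth}
\sum_{N\fa\le x}\psi(\fa)\ll\sum_{\fb\ z\text{-smooth}}(x/N\fb)^{1-1/\cL}\ll\cL^{O(1)}x^{1-1/\cL}.
\end{equation}
So \eqref{E:hyp} holds, and this is our only use of Theorem~\ref{T:zero}.

For $v\notin S$, evaluation at a generator of the residue field's unit group identifies $\Hom(o_v^\times,G)$ with $G[Nv-1]$. By fairness, this group is generated by its minimal elements. Hence $\xi(\gamma)\in W_S$ for every datum, and $\xi(\Sigma)\in W_S$ for every viable $\Sigma$.

Let $\Sigma$ be viable and put $x=X/h(\Sigma)=X^{1-o(1)}$. We detect the condition $\xi(\gamma)=\xi(\Sigma)$ with characters of $W_S$. By Lemmas~\ref{L:tuples}(iii) and~\ref{L:count}, the number of $\gamma\in\Gamma_I$ with $h(\gamma)\le x$ that satisfy it is
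\[
\frac{(1+o(1))\rho(\Gamma_I)\ell_{|I|}(x)+O(Z)}{|W_S|},
\]
where
\[
Z=\Lambda^{O(1)}x\Bigl((\log X)^{w-2}+\sum_{\substack{H\subsetneq G\\ w(H)>0}}[G:H]^{|S|}(\log X)^{w(H)-1}+|G|^{|S|}x^{-c/\Lambda}\Bigr).
\]
Here the last term covers the $\omega$ with $j=0$ in Lemma~\ref{L:count}(ii). The first covers the $O(1)$ non-trivial $\omega$ with $H(\omega)=G$, for which $j\le w-1$. The remaining non-trivial $\omega$ have $1\le j\le w(H(\omega))$.

The bound on $|S|$ gives $Z\ll x(\log X)^{w-1-c}$, while $\rho(\Gamma_I)\ge\cL^{-O(1)}$. A non-surjective map omits some type outside $S$. Taking $|I|=w-1$, we see that such maps are negligible. Taking $I=\{1,\dots,w\}$, we conclude that, uniformly in $\Sigma$,
\[
\#\{\chi\in E(X):\chi_S=\Sigma\}\sim\frac{\rho(\Gamma_I)}{h(\Sigma)|W_S|}\,\ell(X).
\]
The coefficient of $\ell(X)$ depends only on $S$ and $\Sigma$. Applying the formula with $S$ fixed shows that it equals $c_0P_S(\Sigma)$. This proves (a).

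For (b), let $H$ attain the minimum $\kappa$, and let $I=\{i:G_i\subset H\}$. By Lemma~\ref{L:count}(i), there are $\gg x(\log x)^{w(H)-1}$ data outside $T$ in $\Gamma_I^{\min}$ with $h\le x$. For each of the finitely many values of $\xi$ on $\Gamma_I^{\min}$, fix one datum with that value and subtract it from all the others. By \eqref{E:bij}, this gives $\gg x(\log x)^{w(H)-1}$ maps $\chi':J/K^\times\to H$ with $\chi'_T=0$ and $h(\chi')\ll x$.

Since $T$ is large, $\chi^*$ maps $\prod_{v\in T}K_v^\times$ onto $G$. So each $\chi^*+\chi'$ is a $G$-extension, and $h(\chi^*+\chi')\ll x$. Take $x$ to be a small constant times $X$, and let $B=\{\Sigma:\Sigma\equiv\chi^*_S\pmod H\}$. Then $P_{X,S}(B)\gg(\log X)^{w(H)-w}$. By Wood's theorem \cite[Theorem 2.1]{Wood}, under $P_S$ the values $\phi_v(\pi_v)$ for $v\in S\setminus T$ are independent and uniform on $G$. So $P_S(B)\le[G:H]^{-|S\setminus T|}$. Therefore
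\[
1+D_X(S)\gg[G:H]^{|S|}(\log X)^{w(H)-w}\to\infty.\qedhere
\]
\end{proof}

\section{Results without a zero-free half-plane}\label{S:classical}

The proofs of Theorems~\ref{T:main}(a) and~\ref{T:point}(b) did not use Theorem~\ref{T:zero}. Neither does the proof of the following result.

\begin{theorem}\label{T:classical}
\begin{enumerate}
\item[(a)] The conclusion of Theorem~\ref{T:main}(c) holds whenever $Y\le X$ and $\log Y/\log\log X\to\infty$.
\item[(b)] Theorem~\ref{T:point}(a) holds when $\log q_S\le(\log X)^{o(1)}$.
\item[(c)] For any $K$, $G$, and $C$, we have $\delta_X(S)\to0$ if $\log q_S=o(\log X\log\log\log X)$ and $\max_{v\in S}Nv\le X^{o(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) we need only \eqref{E:exc}, which we prove by Linnik's large sieve argument. There are $X^{O(1)}$ primitive Hecke characters of $K$ with $\psi^n=1$ and conductor of norm at most $X^3$. For two distinct ones, Landau's bound gives $\sum_{N\fa\le N}\psi(\fa)\overline{\psi'(\fa)}\ll X^{O(1)}N^{1-1/[K:\Q]}$. By duality, there is a constant $A$ such that for $N\ge X^A$ and any coefficients $u_\fa$,
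\[
\sum_\psi\Bigl|\sum_{N\fa\le N}u_\fa\psi(\fa)\Bigr|^2\ll N\sum_\fa|u_\fa|^2.
\]
Apply this to $(\sum_{v\in\cP}\psi(v))^j$, with $j=\lceil A\log X/\log Y\rceil$ and $N=Y^j$. Each $\psi$ ramifies at $O(\log X)$ primes, so
\[
|\cX|\Bigl(\frac{|\cP|}{2(\log X)^2}\Bigr)^{2j}\ll Y^jj!\,|\cP|^j.
\]
Hence $|\cX|\le(\log X)^{O(j)}=X^{o(1)}$.

For (b) we need only \eqref{E:hyp}. By Lemma~\ref{L:classical}, the sum there is
\[
\ll\min\bigl(x,\ q_S^{O(1)}x^{1-1/d}\bigr)\ll x^{1-c/\log q_S},
\]
so we may take $\Lambda=\cL+\log q_S$.

For (c), we reduce as before to one elementary family and to $S\supset S_1$. We have $|S|\ll(\log X)(\log\cL)/\cL$. By \eqref{E:side} and Proposition~\ref{P:box}, it is enough to show that for fixed $\eps>0$ and $X^\eps\le x\le X$,
\begin{equation}\label{E:GR}
\sum_{N\fa\le x}\psi(\fa)\ll x\exp(-\cL^{-1/2}\log X).
\end{equation}
We adapt the method of Graham and Ringrose \cite{GR} to $K_i$. If $f\le x^{1/(2d)}$, then \eqref{E:GR} follows from Lemma~\ref{L:classical}. Otherwise, since the primes dividing $\fm$ have norm $x^{o(1)}$, we can factor $\fm=\fq_0\fq_1\cdots\fq_r$ into pairwise coprime ideals of norm at most $x^{1/4}$, with $1\le r=o(\log\cL)$. We can arrange that $N\fq_0\ge x^{1/(8d)}$, and that $\fq_0$ is a product of distinct primes of norm greater than $\cL$ at which $\psi$ ramifies.

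The ideals of norm at most $x$ in one narrow class are the $\alpha\fc^{-1}$ with $\alpha\in\fc\cap x^{1/d}\mathcal D$. Here $\fc$ is a fixed ideal, and $\mathcal D$ is a fixed bounded set of totally positive elements of $K_i\otimes\R$ with Lipschitz parametrizable boundary \cite[VI, \S3]{Lang}. Let $c_\fp$ generate $\fc$ locally at $\fp$. Let $\psi_\fp$ be the local component of $\psi$ on the units, extended by zero. Up to a constant of absolute value one,
\[
\psi(\alpha\fc^{-1})=\prod_{\fp\mid\fm}\overline{\psi_\fp}(\alpha/c_\fp)=g_0(\alpha)\cdots g_r(\alpha),
\]
where $g_j$ is the product over $\fp\mid\fq_j$. It is periodic modulo $\fc\fq_j$.

For $1\le j\le r$, choose a set $B_j\subset\fc\fq_j$ of representatives for $\fc/\fc\fq_0$. The covering radius of an ideal $\fb$ is $O(N\fb^{1/d})$, so we may take them of length $O(x^{1/(2d)})$. Replacing $\alpha$ by $\alpha+b_1+\dots+b_r$ in the summand, with $b_j\in B_j$, changes the sum by $O(rx^{1-1/(2d)})$. Now fix $\alpha$ and average over the $b_j$. For $j\ge1$, the factor $g_j(\alpha+b_1+\dots+b_r)$ does not depend on $b_j$. So $r$ applications of Cauchy--Schwarz remove these factors, and bound the $2^r$th power of the absolute value of the average by
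\[
\prod_{\fp\mid\fq_0}\Bigl|\mathop{\mathbb E}_{y,y_1,\dots,y_r\bmod\fp}\ \prod_{e\in\{0,1\}^r}\psi_\fp^{\pm}(y+e_1y_1+\dots+e_ry_r)\Bigr|.
\]
Here $\psi_\fp^\pm$ is $\psi_\fp$ or its conjugate, according to the parity of $\sum e_j$.

For all but a proportion $2^r/N\fp$ of the $(y_j)$, the linear factor $y$ occurs only once in the inner product. In that case Weil's bound shows that the mean over $y$ is at most $2^rN\fp^{-1/2}$ in absolute value. Since $2^r=\cL^{o(1)}$ and $N\fp>\cL$, the factor at $\fp$ is at most $2^{r+1}N\fp^{-1/2}\le N\fp^{-1/4}$. The sum in \eqref{E:GR} is therefore $\ll xN\fq_0^{-1/2^{r+2}}+rx^{1-1/(2d)}$, which proves \eqref{E:GR}.
\end{proof}

\section{Further questions}\label{S:further}

We have proved that $\delta_X(S)\to\Psi(\theta)$ for almost all $S$, but for every admissible $S$ only under GRH. Can GRH be removed when $S$ consists of the smallest primes? For quadratic fields over $\Q$, Corollary~\ref{C:iff} with $\beta=31/32$ places the transition between $2^{|S|}=X^{1/16}$ and $2^{|S|}=X$, and Corollary~\ref{C:GRH} predicts the upper end. We also leave open the behavior at the jump $\theta=1/\log|M|$, and at $|S|\sim\kappa\log\log X$ in Theorem~\ref{T:point}.

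The argument for Theorem~\ref{T:main}(a) rests on counting subfields of small conductor. It would be interesting to know whether, for non-abelian groups as well, such subfields account for the whole failure of the local model.

\begin{thebibliography}{99}

\bibitem{Alb} B. Alberts, Power savings for counting (twisted) abelian extensions of number fields, arXiv:2402.03475.

\bibitem{AO} B. Alberts and E. O'Dorney, Harmonic analysis and statistics of the first Galois cohomology group, Res. Math. Sci. {\bf 8} (2021); corrigendum, 2023.

\bibitem{CT} Cureton and Thorner, preprint, 2026, Theorem 1.1 and Corollary 1.2, as quoted in the introduction of \cite{Liu}.

\bibitem{FLN} C. Frei, D. Loughran, and R. Newton, The Hasse norm principle for abelian extensions, Amer. J. Math. {\bf 140} (2018), 1639--1685.

\bibitem{FW} C. Frei and M. Widmer, Average bounds for the $\ell$-torsion in class groups of cyclic extensions, arXiv:1709.09934.

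\bibitem{GR} S. W. Graham and C. J. Ringrose, Lower bounds for least quadratic nonresidues, in {\it Analytic number theory (Allerton Park, 1989)}, Progr. Math. 85, Birkh\"auser, 1990, 269--309.

\bibitem{Kub} J. Kubilius, {\it Probabilistic methods in the theory of numbers}, Amer. Math. Soc., 1964.

\bibitem{Landau} E. Landau, Verallgemeinerung eines P\'olyaschen Satzes auf algebraische Zahlk\"orper, Nachr. Ges. Wiss. G\"ottingen (1918), 478--488.

\bibitem{Lang} S. Lang, {\it Algebraic number theory}, second edition, Springer, 1994.

\bibitem{Liu} B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.

\bibitem{LS} D. Loughran and T. Santens, Malle's conjecture and Brauer groups of stacks, arXiv:2412.04196.

\bibitem{LP} E. Lubetzky and Y. Peres, Cutoff on all Ramanujan graphs, Geom. Funct. Anal. {\bf 26} (2016), 1190--1216.

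\bibitem{Mil} J. B. Miller, Erd\H{o}s--Kac theorems for discriminants of number fields, arXiv:2606.07480.

\bibitem{Mon} H. L. Montgomery, {\it Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$, preprint, September 2026, {\tt github.com/openai/math}.

\bibitem{PS} C. Pomerance and I. E. Shparlinski, On pseudosquares and pseudopowers, in {\it Combinatorial number theory}, de Gruyter, 2009.

\bibitem{Tav} J. Tavernier, Counting abelian number fields with restricted ramification type, arXiv:2507.00448.

\bibitem{Taylor} M. J. Taylor, On the equidistribution of Frobenius in cyclic extensions of a number field, J. London Math. Soc. (2) {\bf 29} (1984), 211--223.

\bibitem{Wood} M. M. Wood, On the probabilities of local behaviors in abelian field extensions, Compos. Math. {\bf 146} (2010), 102--128; arXiv:0811.3774.

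\bibitem{Wright} D. J. Wright, Distribution of discriminants of abelian extensions, Proc. London Math. Soc. (3) {\bf 58} (1989), 17--50.

\end{thebibliography}
\end{document}
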